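\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\NNo}{{\mathbb{N}_0}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\MG}{\mathrm{MG}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Mom}{\mathrm{Mom}}

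\title[Newton interpolation and $\mathbb{E}_\infty$-orientations]
{Newton interpolation and $\mathbb{E}_\infty$-orientations of KO and tmf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Naumann and J.~Sprang parametrized the $\Einf$-Spin and $\Einf$-String
orientations of KO by arbitrary sequences of integers. We give a short proof
of their theorem. It starts, as theirs does, from the arithmetic criterion of
M.~Ando, M.J.~Hopkins and C.~Rezk, and then uses only Newton interpolation
along a geometric progression, compactness and the Chinese remainder theorem.
The same recursion also parametrizes the $\Einf$-String orientations of tmf
modulo torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\hat A$-genus and the Witten genus are induced by maps of $\Einf$-ring
spectra $\MSpin\to\KO$ and $\MString\to\tmf$, see \cite{joachim,hopkins,AHR}.
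Ando, Hopkins and Rezk \cite{AHR} turned the search for other such maps into
arithmetic. An orientation has a characteristic sequence of rational numbers,
or of rational modular forms, and the sequences which occur are governed by a
$p$-adic interpolation condition at each prime $p$. All these conditions bear
on one and the same sequence, so it is not evident that there are solutions
besides the classical ones.

Naumann and Sprang found all solutions. Their main theorem
\cite[Theorem 3.1.3]{NS} provides bijections
\[
 \ZZ^\NNo\xrightarrow{\ \cong\ }\pi_0\Einf(\MSpin,\KO),\qquad
 \ZZ^\NNo\xrightarrow{\ \cong\ }\pi_0\Einf(\MString,\KO).
\]
Under these, addition corresponds to the action of $[bspin,gl_1(\KO)]$,
respectively $[bstring,gl_1(\KO)]$, and the characteristic sequences can be
computed effectively. We prove all of this in Theorem~\ref{thm:KO}, in the
following form. Put $m=1$ for Spin and $m=2$ for String. The orientation
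attached to $(l_n)_{n\ge0}$ has the term $-B_{2k}/4k+b_k$ in weight $2k$,
where
\begin{equation}\label{eq:rec}
 b_{m+n}=d_n\,l_n+\sum_{i=0}^{n-1}t_{n,i}\,b_{m+i}\qquad(n\ge0).
\end{equation}
Here the $t_{n,i}$ are explicit integers, and $d_n=1,24,5760,\ldots$ is the
product of the denominators of $B_{2j}/4j$ for $1\le j\le n$.

To our knowledge, the proof in \cite{NS} is the only one in the literature.
It first builds an orthonormal polynomial basis for the continuous functions
on $\Zp^*/\{\pm1\}$, by means of a new digit principle and Lucas' congruence.
It then establishes an exact sequence of spaces of measures in order to remove
a regularizing factor. Finally it constructs an infinite matrix row by row and
determines its image. A second construction is needed for tmf.

We interpolate the sequence of moments itself, by polynomials evaluated along
a geometric progression. No basis of a function space is needed, the prime $2$
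is covered by the same argument as the others, and removing the regularizing
factor amounts to dividing a polynomial by $1-X$. Applying the Chinese
remainder theorem to the coefficients of the congruences gives \eqref{eq:rec}
at once, with no matrix to analyse. Since arbitrary $p$-adic units may replace
the Euler factors, tmf is a further instance of the same result.

The paper is arranged as follows. Subsection~\ref{sec:local} treats one prime
and Subsection~\ref{sec:global} treats all primes together. Both are
self-contained. Subsections~\ref{sec:KO} and \ref{sec:tmf} state the criteria
of \cite{AHR}, which are our only topological input, and deduce the results for
KO and tmf. No result proved in \cite{NS} is used. We do not revisit the two
further applications given there, on lifting orientations to tmf and on
factoring them through $\MSpin$.

\section*{Acknowledgment of earlier work}

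The polynomials $\theta_n$ used below are well known. F.~Clarke, M.~Crossley
and S.~Whitehouse \cite{CCW1,CCW2} use them to describe operations and
cooperations in $p$-local K-theory, and they underlie the $q$-analogue of
Mahler expansions \cite{conrad}. Lemma~\ref{lem:theta} and
Proposition~\ref{prop:local} are in substance a $p$-adic form of that
description, for which we give a direct proof. See \cite{johnson} for earlier
congruences of this kind. The parallel global phenomenon, that there are
uncountably many integral stable operations in K-theory, is due to J.F.~Adams
and F.~Clarke \cite{AC}, and A.~Merkurjev and A.~Vishik \cite{MV} describe a
topological basis for these operations. From \cite{NS} we take the plan of
combining triangular congruences by the Chinese remainder theorem, the
statement of Corollary~\ref{cor:reg} and the vanishing of the total mass in its
proof, and the reduction of the case of tmf to multiples of Eisenstein series.

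\section{The arithmetic of moment sequences}

\subsection{Interpolation at one prime}\label{sec:local}

Fix a prime $p$, and let $C$ be the ring of continuous functions
$\Zp^*/\{\pm1\}\to\Zp$. A \emph{measure} with values in a $\Zp$-module $R$ is
a $\Zp$-linear map $\mu\colon C\to R$, written $f\mapsto\int f\,d\mu$. Unless
we say otherwise, $R=\Zp$. In this case the measures form a closed subset of
$\prod_{f\in C}\Zp$, and hence a compact space. We write $\delta_y$ for the
measure $f\mapsto f(y)$.

\begin{defin}
Let $m\ge0$. A sequence $(a_k)_{k\ge m}$ in $R$ is a \emph{moment sequence} (at
$p$) if there is an $R$-valued measure $\mu$ with $a_k=\int x^{2k}\,d\mu(x)$
for all $k\ge m$.
\end{defin}

Only even weights will occur, so we index by half the weight: our $a_k$ would
be called $a_{2k}$ in \cite{AHR,NS}. Moment sequences form a $\Zp$-module. The
termwise product of an $R$-valued and a $\Zp$-valued moment sequence is again
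one, as it belongs to the convolution
$f\mapsto\int\bigl(\int f(xy)\,d\nu(y)\bigr)\,d\mu(x)$ of the two measures.

For $j\ge1$ and $n\ge0$ define integers, independent of $p$, by
\[
 w_j:=\prod_{\ell\text{ prime},\ (\ell-1)\mid 2j}\ell^{\,1+v_\ell(4j)},
 \qquad d_n:=w_1\cdots w_n .
\]
Thus $d_0=1$, $w_1=24$, $w_2=240$ and $w_3=504$. Let the integer $c$ be a
primitive root modulo $p^2$ if $p$ is odd, let $c=3$ if $p=2$, and put
$\gamma=\gamma_p:=c^2$. The powers $\gamma^j$ $(j\ge0)$ are dense among the
squares of $p$-adic units, and
\begin{equation}\label{eq:val}
 v_p(\gamma^j-1)=v_p(w_j)\qquad(j\ge1).
\end{equation}
Indeed, for odd $p$ the integer $c$ generates $(\ZZ/p^r)^*$, a group of order
$(p-1)p^{r-1}$, for every $r\ge1$. For $p=2$ the squares of units form
$1+8\ZZ_2$, and $v_2(9^j-1)=3+v_2(j)$.

The Newton polynomials for the nodes $1,\gamma,\gamma^2,\ldots$ are
\[
 \theta_n(X):=\prod_{i=0}^{n-1}(X-\gamma^i)=:\sum_{i=0}^n\theta^{(p)}_{n,i}X^i .
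\]

\begin{lem}\label{lem:theta}
The element $\theta_n(\gamma^n)$ generates the ideal $d_n\Zp$, and
$\theta_n(x^2)\in d_n\Zp$ for every $x\in\Zp^*$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:val}, since
$\theta_n(\gamma^n)=\gamma^{n(n-1)/2}\prod_{j=1}^n(\gamma^j-1)$. For the
second, by density it is enough to show that $\theta_n(\gamma^j)\in d_n\Zp$ for
all $n,j\ge0$. This is clear if $n=0$ or $j=0$. It follows in general by
induction on $j$, using \eqref{eq:val} and the identity
\[
 \theta_n(\gamma X)=(\gamma^nX-\gamma^{n-1})\,\theta_{n-1}(X)
 =\gamma^n\theta_n(X)+\gamma^{n-1}(\gamma^n-1)\,\theta_{n-1}(X).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:local}
Let $m\ge0$. For a sequence $(a_k)_{k\ge m}$ in $\Zp$, the following are
equivalent:
\begin{enumerate}
\item It is a moment sequence.
\item For every $n\ge0$ we have
 $\sum_{i=0}^n\theta^{(p)}_{n,i}\,a_{m+i}\in d_n\Zp$.
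\item For every $N$ there is a polynomial $F\in\Zp[X]$ with $F(\gamma^k)=a_k$
 for $m\le k<N$.
\end{enumerate}
\end{prop}

\begin{proof}
Multiplication by $x^{2m}$ is a bijection on measures, and
$F(X)\mapsto F(\gamma^mX)$ is a bijection on $\Zp[X]$. Passing to
$(a_{m+k})_{k\ge0}$, we may therefore assume $m=0$. Note that for
$F=\sum f_iX^i\in\Zp[X]$, the sequence $(F(\gamma^k))_{k\ge0}$ is the moment
sequence of the measure $\mu_F:=\sum f_i\,\delta_{c^i}$.

(a)$\Rightarrow$(b). The sum equals $\int\theta_n(x^2)\,d\mu(x)$, which lies in
$d_n\Zp$ by Lemma~\ref{lem:theta}.

(b)$\Rightarrow$(c). We use induction, starting from $F=0$. Suppose that
$F(\gamma^k)=a_k$ for $k<n$. The sequence $(F(\gamma^k))$ also satisfies (b),
by the implication just proved. Subtracting the two $n$-th congruences gives
$a_n-F(\gamma^n)\in d_n\Zp$, because $\theta_n$ is monic. By
Lemma~\ref{lem:theta} this difference is $\lambda\,\theta_n(\gamma^n)$ for some
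$\lambda\in\Zp$. Then $F+\lambda\theta_n$ takes the value $a_k$ at $\gamma^k$
for all $k\le n$.

(c)$\Rightarrow$(a). The measures $\mu$ with $\int x^{2k}\,d\mu=a_k$ for all
$k<N$ form a closed set, which is non-empty since it contains some $\mu_F$.
These sets decrease with $N$, so by compactness they have a common element.
\end{proof}

The criteria of \cite{AHR} contain regularizing factors $1-y^{2k}$. For
sequences of $p$-adic integers, these can be dropped.

\begin{cor}\label{cor:reg}
Let $m\ge1$. For a sequence $(a_k)_{k\ge m}$ in $\Zp$, the following are
equivalent:
\begin{enumerate}
\item $(a_k)$ is a moment sequence.
\item $((1-y^{2k})a_k)$ is a moment sequence for every $y\in\Zp^*$.
\item $((1-\gamma^k)a_k)$ is a moment sequence.
\end{enumerate}
\end{cor}

\begin{proof}
Convolution with $\delta_1-\delta_y$ shows (a)$\Rightarrow$(b), and taking
$y=c$ shows (b)$\Rightarrow$(c). Assume (c), choose a corresponding measure
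$\mu$, and put $z_k:=\int x^{2k}\,d\mu$ for all $k\ge0$. If $k=(p-1)p^r\ge m$,
then $x^{2k}\equiv1\bmod p^{r+1}$ for every unit $x$, so
\[
 z_0\equiv z_k=(1-\gamma^k)a_k\equiv0\mod p^{r+1}.
\]
Hence $z_0=0$. Given $N\ge1$, Proposition~\ref{prop:local} provides
$F\in\Zp[X]$ with $F(\gamma^k)=z_k$ for $0\le k<N$. As $F(1)=0$, we can write
$F=(1-X)H$ with $H\in\Zp[X]$. Cancelling $1-\gamma^k\neq0$ gives
$H(\gamma^k)=a_k$ for $m\le k<N$, and (a) follows from
Proposition~\ref{prop:local}.
\end{proof}

\subsection{Interpolation at all primes}\label{sec:global}

Fix $m\ge0$ and a family $u$ of units $u_{p,k}\in\Zp^*$, indexed by all primes
$p$ and all $k\ge m$.

\begin{defin}
Let $\Mom_m(u)$ be the group of sequences of integers $(b_k)_{k\ge m}$ such
that, for every prime $p$, $(u_{p,k}b_k)_{k\ge m}$ is a moment sequence at $p$.
\end{defin}

For $0\le i<n$, the Chinese remainder theorem gives a unique integer
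$0\le t_{n,i}<d_n$ with
\begin{equation}\label{eq:t}
 t_{n,i}\equiv-\theta^{(p)}_{n,i}\,\frac{u_{p,m+i}}{u_{p,m+n}}\mod d_n\Zp
 \qquad\text{for all primes }p.
\end{equation}
Only the primes dividing $d_n$, namely those with $p\le2n+1$, impose a
condition.

\begin{thm}\label{thm:global}
The recursion $b_{m+n}=d_nl_n+\sum_{i<n}t_{n,i}b_{m+i}$ defines an isomorphism
of groups
\[
 \Phi_u\colon\ZZ^\NNo\xrightarrow{\ \cong\ }\Mom_m(u),\qquad
 (l_n)_{n\ge0}\longmapsto(b_k)_{k\ge m}.
\]
\end{thm}

\begin{proof}
Let $(b_k)_{k\ge m}$ be a sequence of integers. Write down condition (b) of
Proposition~\ref{prop:local} for $a_k=u_{p,k}b_k$ and divide by the unit
$u_{p,m+n}$. By \eqref{eq:t}, it becomes
\[
 b_{m+n}-\sum_{i<n}t_{n,i}\,b_{m+i}\in d_n\Zp\qquad(n\ge0).
\]
The left hand side is an integer which does not depend on $p$. So $(b_k)$ lies
in $\Mom_m(u)$ if and only if, for each $n$, this integer equals $d_nl_n$ for
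some $l_n\in\ZZ$. The sequences $(l_n)$ and $(b_k)$ determine each other, and
do so additively.
\end{proof}

\begin{exmpl}
Take $m=1$ and $u_{p,k}=1-p^{2k-1}$, with $\gamma_2=9$ and
$\gamma_3=\gamma_5=4$. From $\theta_1=X-1$ we get $b_2\equiv-b_1\bmod8$ and
$b_2\equiv b_1\bmod3$. From $\theta_2=X^2-(1+\gamma)X+\gamma$ we get
\[
 b_3\equiv122b_2+41b_1\bmod128,\quad b_3\equiv5b_2+8b_1\bmod9,\quad
 b_3\equiv b_1\bmod5.
\]
The recursion therefore begins
\[
 b_1=l_0,\qquad b_2=24\,l_1+7\,b_1,\qquad b_3=5760\,l_2+4730\,b_2+1961\,b_1.
\]
In particular $b_3\equiv511\,l_0+4080\,l_1\bmod5760$, in agreement with the
coefficients computed in \cite[\S2.4]{NS}.
\end{exmpl}

\section{Applications to orientations}

Throughout, $B_n$ is the $n$-th Bernoulli number. The characteristic sequence
of an orientation is that of \cite[Definition 5.11]{AHR}. Its terms of odd
weight vanish, and we omit them.

\subsection{Spin and String orientations of KO}\label{sec:KO}

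Let $(\MG,bg,m)$ be either $(\MSpin,bspin,1)$ or $(\MString,bstring,2)$. We use
the following criterion in the same form as \cite[\S3.1]{NS}. As is noted
there, the proof in \cite{AHR} is written for String and applies equally to
Spin.

\begin{thm}[{\cite[Theorem 6.1 and Proposition 5.19]{AHR}}]\label{thm:AHR-KO}
Taking characteristic sequences identifies $\pi_0\Einf(\MG,\KO)$ with the set
of sequences of rational numbers $(\beta_k)_{k\ge m}$ such that:
\begin{enumerate}
\item $\beta_k\equiv-B_{2k}/4k\bmod\ZZ$ for all $k\ge m$.
\item For every prime $p$ and every $y\in\Zp^*$, the sequence
 $((1-y^{2k})(1-p^{2k-1})\beta_k)_{k\ge m}$ is a moment sequence at $p$.
\end{enumerate}
The sequence $(-B_{2k}/4k)$ lies in this set and corresponds to the
$\hat A$-orientation. The group $[bg,gl_1(\KO)]$ acts simply transitively on
$\pi_0\Einf(\MG,\KO)$. On characteristic sequences it acts by translation,
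through a homomorphism $\chi\colon[bg,gl_1(\KO)]\to\prod_{k\ge m}\QQ$.
\end{thm}

We now obtain the theorem of Naumann and Sprang.

\begin{thm}\label{thm:KO}
Put $u_{p,k}:=1-p^{2k-1}$. There is a bijection
\[
 \ZZ^\NNo\xrightarrow{\ \cong\ }\pi_0\Einf(\MG,\KO),\qquad l\longmapsto f_l,
\]
such that $f_l$ has the characteristic sequence
$(-B_{2k}/4k)_{k\ge m}+\Phi_u(l)$. Moreover, there is an isomorphism of groups
$\iota\colon\ZZ^\NNo\to[bg,gl_1(\KO)]$ with $\iota(l)\cdot f_{l'}=f_{l+l'}$ for
all $l,l'$.
\end{thm}

\begin{proof}
Write $\beta_k=-B_{2k}/4k+b_k$. Condition (a) of Theorem~\ref{thm:AHR-KO} says
that all $b_k$ are integers. Condition (b) is additive and holds for
$(-B_{2k}/4k)$, so it holds for $(\beta_k)$ if and only if it holds for
$(b_k)$. By Corollary~\ref{cor:reg}, applied to $a_k=u_{p,k}b_k$, the two
conditions together say exactly that $(b_k)\in\Mom_m(u)$. The bijection now
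comes from Theorem~\ref{thm:global}. Since the action is simply transitive,
$\chi$ is an isomorphism onto $\Mom_m(u)$, and we take
$\iota:=\chi^{-1}\circ\Phi_u$.
\end{proof}

\begin{rem}
The bijection is effective. The first $n+1$ terms of the characteristic
sequence of $f_l$ are obtained from $l_0,\ldots,l_n$ by \eqref{eq:rec} and
\eqref{eq:t}, a finite computation involving only the primes $p\le2n+1$.
\end{rem}

\subsection{String orientations of tmf}\label{sec:tmf}

Let $\MF_p$ be the ring of integral $p$-adic modular forms. We need only that
it is a $\Zp$-module on which the coefficient of $q$ is a $\Zp$-linear map to
$\Zp$. Write $T(p)$ for the Hecke operator, and
\[
 G_{2k}=-\frac{B_{2k}}{4k}+\sum_{n\ge1}\Bigl(\sum_{e\mid n}e^{2k-1}\Bigr)q^n
 \qquad(k\ge2)
\]
for the Eisenstein series. By von Staudt's theorem, the denominator of
$B_{2k}/4k$ in lowest terms is $w_k$, see \cite[Theorem 2.6]{adams}. Finally,
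put
\[
 \mathcal{O}:=\pi_0\Einf(\MString,\tmf)\big/[bstring,gl_1(\tmf)]_{\mathrm{tors}}.
\]

\begin{thm}[{\cite[Theorem 12.1, Propositions 5.19 and 10.10]{AHR}}]
\label{thm:AHR-tmf}
Taking characteristic sequences identifies $\mathcal{O}$ with the set of
sequences $(g_k)_{k\ge2}$, where $g_k$ is a rational modular form of level one
and weight $2k$, such that:
\begin{enumerate}
\item $g_k|T(p)=(1+p^{2k-1})g_k$ for all primes $p$ and all $k\ge2$.
\item $g_k(q)\equiv-B_{2k}/4k\bmod\ZZ[[q]]$ for all $k\ge2$.
\item For every prime $p$ and every $y\in\Zp^*$, the sequence
 \[
  \bigl((1-y^{2k})(g_k(q)-p^{2k-1}g_k(q^p))\bigr)_{k\ge2}
 \]
 is an $\MF_p$-valued moment sequence.
\end{enumerate}
The sequence $(G_{2k})_{k\ge2}$ lies in this set.
\end{thm}

\begin{thm}\label{thm:tmf}
Put $u_{p,k}:=w_k/(1-\gamma_p^k)$, which is a $p$-adic unit by \eqref{eq:val}.
The characteristic sequences of $\Einf$-String orientations of $\tmf$ are
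exactly the sequences $((1+w_kb_k)G_{2k})_{k\ge2}$ with $(b_k)\in\Mom_2(u)$.
Hence $\Phi_u$ induces a bijection $\ZZ^\NNo\cong\mathcal{O}$.
\end{thm}

\begin{proof}
We go through the conditions of Theorem~\ref{thm:AHR-tmf}.

Condition (a) holds if and only if $g_k=(1+r_k)G_{2k}$ with $r_k\in\QQ$.
Indeed, subtracting a multiple of $G_{2k}$ from a solution gives a solution
$\sum a_nq^n$ with $a_1=0$. The Hecke relations
$a_{np}+p^{2k-1}a_{n/p}=(1+p^{2k-1})a_n$, where $a_{n/p}=0$ if $p\nmid n$, then
force $a_n=0$ for all $n\ge1$. A constant modular form of positive weight is
zero.

Condition (b) now says that $r_kG_{2k}\in\ZZ[[q]]$. This means that $r_k$ and
$r_kB_{2k}/4k$ are integers, that is, $r_k=w_kb_k$ with $b_k\in\ZZ$.

Given this, (c) holds at $p$ if and only if $(1+r_k)$ is a moment sequence at
$p$. In one direction, take the coefficient of $q$ and apply
Corollary~\ref{cor:reg}. In the other, multiply the moment sequence given by
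(c) for $(G_{2k})$ termwise by $(1+r_k)$.

The constant sequence $1$ is the moment sequence of $\delta_1$, so we may
replace $1+r_k$ by $r_k=(1-\gamma_p^k)u_{p,k}b_k$. By Corollary~\ref{cor:reg}
once more, $(r_k)$ is a moment sequence at $p$ if and only if $(u_{p,k}b_k)$ is
one. Thus (c) holds at all primes exactly when $(b_k)\in\Mom_2(u)$, and
Theorem~\ref{thm:global} completes the proof.
\end{proof}

\begin{rem}
In \cite[\S3.2]{NS} the set $\mathcal{O}$ is put in bijection with
$\widehat{\ZZ}\times\ZZ^{\mathbb{N}}$, by a map which is not additive. Such a
bijection also exists by Theorem~\ref{thm:tmf}, since both parameter sets have
the cardinality of the continuum. The present parametrization needs no
profinite parameter, and $l\mapsto(g_k-G_{2k})_{k\ge2}$ is a homomorphism.
\end{rem}

\end{document}
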